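\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A second-order Poincar\'e inequality for $\alpha$-stable distributions,\\
with application to stable limits under long-range dependence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

{\small\noindent{\bf Abstract:}
In the first part of this paper we bound the distance between a nonlinear functional of a Poisson process and an $\alpha$-stable distribution on $\R^d$, $1<\alpha<2$, in terms of the first two difference operators of the functional. The bound holds for every non-degenerate stable law, in the Wasserstein distance and in the convex distance (the Kolmogorov distance if $d=1$). In the second part we treat functionals in which a few points have an influence of very long range. We obtain the rate $n^{-\min\{(\alpha-1)^2,\,2-\alpha\}/\alpha}$, whose exponent changes form at the golden ratio, and we show that it is optimal in both distances for every $\alpha$. Finally, we find the limit law of the number of isolated vertices in the scale-free hyperbolic random graph, together with a Berry--Esseen bound.}

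\section{Motivation and main results}

A second-order Poincar\'e inequality turns estimates on the first two derivatives of a random variable into a quantitative central limit theorem. Such inequalities were found by Chatterjee \cite{Ch09} and by Nourdin, Peccati and Reinert \cite{NPR} for Gaussian input, and by Last, Peccati and Schulte \cite{LPS} for Poisson input; see \cite{SY,TY} for later developments. They do not require the variable to be a sum, nor the dependence to be local.

When a few inputs are very influential, as the hubs of a scale-free network are, one expects a stable limit. Stein's method for stable approximation was developed by Xu \cite{Xu} and by Chen, Nourdin and Xu \cite{CNX}, and was extended to higher dimensions in \cite{CNXY}. See also \cite{AH} for infinitely divisible laws and \cite{LXY} for rates in total variation. The authors of \cite{CNX} recall that the advantage of Stein's method over Fourier analysis lies in its ability to handle dependence, but the rates in these works concern sums of independent variables. Stable limits of nonlinear functionals are usually proved model by model and without rates, as in \cite{BDS,DDMS,HOT}. The closest quantitative result that we know is that of Decreusefond, Schulte and Th\"ale \cite{DST}, who treat certain $U$-statistics with $\alpha<1$ by Poisson process approximation.

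Our aim is to prove a stable counterpart of the inequality of \cite{LPS}. As in \cite{CNX}, we assume throughout that $\alpha\in(1,2)$.

\begin{defi}
\begin{enumerate}
\item[1)] Let $\nu$ be a L\'evy measure on $\R^d$, not carried by a hyperplane, such that $\nu(tB)=t^{-\alpha}\nu(B)$ for $t>0$. We write $Z\sim S(\nu)$ if $\E[e^{i\langle\xi,Z\rangle}]=e^{\Lambda_\nu(\xi)}$, where
\[
\Lambda_\nu(\xi)=\int\big(e^{i\langle \xi,v\rangle}-1-i\langle\xi,v\rangle\big)\nu(dv).
\]
We put $\Pi(dw)=\alpha w^{-\alpha-1}dw$ on $(0,\infty)$, and $Z_\alpha\sim S(\Pi)$.
\item[2)] The distances $d_W(X,Z)$ and $d_c(X,Z)$ are the suprema of $|\E\phi(X)-\E\phi(Z)|$ over $1$-Lipschitz functions and over indicators of convex Borel sets, respectively. If $d=1$, then $d_{\rm Kol}\le d_c\le 2d_{\rm Kol}$.
\item[3)] For two measures on $\R^d$ that integrate $|v|\wedge|v|^2$, we set
\[
\zeta(\nu',\nu'')=\sup\Big\{\Big|\int\psi\,d(\nu'-\nu'')\Big|:\ \psi\in C^2,\ \psi(0)=0,\ \nabla\psi(0)=0,\ |\nabla\psi|\le1,\ |\nabla^2\psi|\le1\Big\}.
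\]
\end{enumerate}
\end{defi}

Let $\eta$ be a Poisson process on a Borel space $\X$ with finite intensity measure $\lambda$, and let $F=f(\eta)$ take values in $\R^d$. As usual, $D_xF=f(\eta+\delta_x)-f(\eta)$ and $D^2_{x,y}F=D_yD_xF$.

\begin{defi}
\begin{enumerate}
\item[1)] For $p\in[1,\infty]$ we write $m_p(x)=\|D_xF\|_p$, $m_p(x,y)=\|D^2_{x,y}F\|_p$ and
\[
A_p(x,y)=\min\{m_p(y),\,m_p(x)+m_p(x,y)\},\qquad B_p(x,y)=m_p(x)+m_p(y)+m_p(x,y).
\]
We call $F$ \emph{admissible} if it is integrable and centered, and if $\int m_1(x)\,d\lambda$ and $\iint m_1(x,y)\,d\lambda^2$ are finite.
\item[2)] Give the points of $\eta$ independent uniform arrival times in $[0,1]$, and let $\eta_t$ consist of those that have arrived by time $t$. We set
\[
H_t(x)=\E[D_xF\,|\,\eta_t],\qquad \nu_t(\cdot)=\int_\X\Pp(H_t(x)\in\cdot\,)\,\lambda(dx).
\]
\end{enumerate}
\end{defi}

The deterministic measures $\nu_t$ play the role that the variance has in normal approximation. Our first main result is the following.

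\begin{theorem}\label{thm1}
Let $F$ be admissible and $Z\sim S(\nu)$. Let $\kappa$ be a continuous nondecreasing probability density on $[0,1]$, and set
\[
\zeta_F=\int_0^1\zeta\big(\nu_t,\kappa(t)\nu\big)\,(1-t)^{-1/\alpha}dt .
\]
\begin{enumerate}
\item[i)] If $1/p+1/q=1$, then
\[
d_W(F,Z)\le C(\zeta_F+\gamma_W),\qquad \gamma_W=\iint m_q(x,y)\,(A_p\wedge1)\,d\lambda^2 .
\]
\item[ii)] If $3/(\alpha-1)<p<\infty$, then
\[
d_c(F,Z)\le C(\zeta_F+\gamma_c),\qquad \gamma_c=\iint m_p(x,y)\,(A_p\wedge1)^{\alpha-1}(B_p\wedge1)^{2-\alpha}\,d\lambda^2 .
\]
\end{enumerate}
The constant $C$ depends only on $\nu$ and, in {\rm ii)}, on $p$.
\end{theorem}

The variable $F$ need not have a finite variance. Part ii) is linear in the error terms, whereas deducing a Kolmogorov bound from part i) would cost a square root. The choice $\kappa(t)=kt^{k-1}$ suits functionals whose large values are produced by $k$ points acting together. When $k=1$ the arrival times can be removed from the statement.

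\begin{cor}\label{cor}
Let $F$ be admissible, let $h(x)=\E[D_xF]$, and let $\nu_h$ be the image of $\lambda$ under $h$. For $3/(\alpha-1)<p<\infty$,
\[
d_W(F,Z)+d_c(F,Z)\le C\big(\zeta(\nu_h,\nu)+\gamma_0+\gamma_c\big),\qquad
\gamma_0=\iint m_2(x,y)\,\big(m_2(x,y)\wedge1\big)\,d\lambda^2 .
\]
\end{cor}

The proof uses the nonlocal operator of \cite{CNX}, but with its backward equation in place of the Stein equation. We borrow three known ideas: a Lindeberg interpolation along the Clark--Ocone martingale of \cite{LP}, a resampling identity in the spirit of \cite{Ch08}, and a bound of the distance in terms of itself, as in \cite{Bo}. What is specific to the stable case is the singularity of the solution. For an indicator test function, its second derivative, integrated in time, blows up like the distance to the boundary raised to the power $\alpha-2$. This belongs locally to $L^r$ for some $r>1$. H\"older's inequality can therefore replace conditional concentration estimates, which are hard to obtain for a general functional.

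Our second result concerns \emph{scale-free functionals}. Points now have a location $x$ and a weight $w$, and a point of weight $w$ affects a region of size about $w$ in a system of size $n$. Set
\[
r_n=n^{-(\alpha-1)^2/\alpha}+n^{-(2-\alpha)/\alpha},\qquad \alpha_*=\frac{1+\sqrt5}{2}.
\]
The first term of $r_n$ is the larger one exactly when $\alpha<\alpha_*$.

\begin{theorem}\label{thm2}
Let $(S,\mu)$ be a Borel space with a finite measure. Let $\Pi_n$ be measures on $[1,\infty)$ with $|\Pi_n-\Pi|(dw)\le K(1\wedge \frac wn)\Pi(dw)$ there. Let $G_n$ be an integrable $\R^d$-valued functional of a Poisson process $\eta$ with intensity $n\mu\otimes\Pi_n$. Assume that for some finite $p>3/(\alpha-1)$, some bounded $c:S\to\R^d$, and almost all $z=(x,w)$ and $z'=(x',w')$,
\begin{align}
&\|D_zG_n\|_p\le Kw,\tag{H1}\\
&\|D^2_{z,z'}G_n\|_p\le K(w\wedge w'),\qquad \int_S\|D^2_{z,z'}G_n\|_p\,\mu(dx')\le K\frac{ww'}n,\tag{H2}\\
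&|\E[D_zG_n]-w\,c(x)|\le K\Big(1+r_nw+\frac{w^2}n\Big).\tag{H3}
\end{align}
Let $\nu$ be the image of $\mu\otimes\Pi$ under $(x,w)\mapsto wc(x)$, restricted to $\R^d\setminus\{0\}$, and assume that it is not carried by a hyperplane. Then $F_n=n^{-1/\alpha}(G_n-\E G_n)$ and $Z\sim S(\nu)$ satisfy
\[
d_W(F_n,Z)+d_c(F_n,Z)\le Cr_n .
\]
If moreover $\alpha\le\alpha_*$ and $|G_n|\le K(n+\#\eta)$, then $d_W(F_n,Z)\ge r_n/C$ for large $n$.
\end{theorem}

The next result shows that the transition at the golden ratio really occurs, and that Theorem \ref{thm1} gives the correct order in both distances. Let $\mathbb T_n$ be the flat cubic torus of volume $n$, in any dimension $\ell\ge1$. Take a Poisson process on $\mathbb T_n\times[1,\infty)$ with intensity $\rho\,dx\,\Pi(dw)$. Cover the cube of volume $w\wedge n$ centered at $x$ for each of its points $(x,w)$, and let $G_n$ be the volume left uncovered. This is a Boolean model with long-range dependence. For such models in Euclidean space, a stable limit without a rate was proved by Bierm\'e, Durieu and Surgailis \cite{BDS}; linear functionals of the grains were studied earlier in \cite{KLNS}.

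\begin{theorem}\label{thm3}
In this model let $F_n=n^{-1/\alpha}(G_n-\E G_n)$, $c=-e^{-\rho\alpha/(\alpha-1)}$ and $Z=c\rho^{1/\alpha}Z_\alpha$. Then $d_W(F_n,Z)$ and $d_{\rm Kol}(F_n,Z)$ are $O(r_n)$. If $\alpha<\alpha_*$, or if $\alpha\ge\alpha_*$ and $\rho$ is smaller than some $\rho_0(\alpha)>0$, then
\[
d_W(F_n,Z)\asymp d_{\rm Kol}(F_n,Z)\asymp r_n\qquad\text{as }n\to\infty.
\]
\end{theorem}

We end this introduction with three further examples.

\medskip
{\it\underline{Example 1}: Sums.} Let $F$ be the centered sum of a Poisson$(n)$ number of independent copies of $n^{-1/\alpha}X$, with $X$ integrable. Then $D^2F=0$, and Corollary \ref{cor} bounds $d_W+d_c$ by $C\zeta(n\,{\rm Law}(n^{-1/\alpha}X),\nu)$. For Pareto summands this is $O(n^{1-2/\alpha})$, the Wasserstein rate of \cite{CNX}.

\medskip
{\it\underline{Example 2}: Close pairs.} Let $\eta$ have unit intensity on $\mathbb T_n$, let $|x|_*$ be the volume of the ball of radius $|x|$, and put $g(x)=|x|_*^{-1/\alpha}{\bf 1}\{|x|_*\le1\}$. Consider the Riesz-type energy $G_n=\sum_{\{x,y\}\subset\eta}g(x-y)$. Here $\E[D_xG_n]$ is a constant, so the large values do not come from single points. Theorem \ref{thm1} with $\kappa(t)=2t$ gives
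\begin{equation}\label{pairs}
d_W\big(n^{-1/\alpha}(G_n-\E G_n),\,2^{-1/\alpha}Z_\alpha\big)=O(n^{1-2/\alpha}).
\end{equation}

\medskip
{\it\underline{Example 3}: The hyperbolic random graph.} Fix $\rho>0$ and put $R=2\log(n/\rho)$. Place a Poisson$(n)$ number of independent points in a disc of radius $R$ of the hyperbolic plane, with uniform angle and radial density proportional to $\sinh(\alpha r/2)$. Join two points if their distance is at most $R$. This is the model of Krioukov et al.\ \cite{KPKVB}, with degree exponent $\alpha+1\in(2,3)$. Let $G_n$ be the number of isolated vertices.

Fountoulakis and Yukich \cite{FY} proved that $G_n$ has variance of order $n^{3-\alpha}$ and that the central limit theorem fails (their $\alpha$ is our $\alpha/2$). They left open whether a limit law exists; see Remark (v) in their Section 1.2. With
\[
b=\frac{2\rho\alpha}{\pi(\alpha-1)},\qquad c=-\frac{2\rho}{\pi}\int_1^\infty ve^{-bv}\,\Pi(dv),\qquad F_n=n^{-1/\alpha}(G_n-\E G_n),
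\]
we prove that
\begin{equation}\label{hyp}
d_W(F_n,cZ_\alpha)+d_{\rm Kol}(F_n,cZ_\alpha)=O(r_n),\qquad\text{and}\qquad d_W(F_n,cZ_\alpha)\asymp r_n\ \text{ if }\alpha\le\alpha_* .
\end{equation}
We do not prove a lower bound for this graph when $\alpha>\alpha_*$.

\medskip
Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section 2. Section 3 contains the proofs of Theorems \ref{thm2} and \ref{thm3} and of \eqref{pairs}, and Section 4 that of \eqref{hyp}.

\section{Proof of Theorem \ref{thm1}}

For a smooth function $u$ we write
\[
\T u(m,v)=u(m+v)-u(m)-\langle v,\nabla u(m)\rangle ,
\]
so that the generator of the stable process is $u\mapsto\int\T u(\cdot,v)\nu(dv)$. For a convex set $\K$ we write $\dd(m)={\rm dist}(m,\partial\K)$. The variable $Z$ and its copy $Z'$ are independent of each other and of everything else. We fix $a_0$ such that $q_0:=\Pp(|Z|\le a_0)\ge3/4$.

\subsection{About the stable distribution}

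\begin{lemma}\label{stable}
Let $\theta=(1+\alpha)/2$. The following bounds are uniform in the convex set $\K$.
\begin{enumerate}
\item[i)] $\Pp(\dd(Z)\le r)\le Cr$ for $r>0$.
\item[ii)] Let $u(m)=\E\phi(m+\sigma Z)$ with $\sigma>0$. If $\phi$ is $1$-Lipschitz, then $|\nabla u|\le1$ and $|\nabla^2u|\le C/\sigma$. If $\phi={\bf 1}_\K$, then
\[
|\nabla^ju(m)|\le C\sigma^{-j}(1+\dd(m)/\sigma)^{-\theta},\qquad j=1,2.
\]
\item[iii)] There is $C_0\ge1$ such that $d_c(X,Z)\le C_0\big(d_c(X+\eps Z',Z+\eps Z')+\eps\big)$ for every random vector $X$ and $\eps>0$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof}. Write $Z=Z_1+Z_2$ with independent terms, corresponding to the restrictions of $\nu$ to $|v|\le1$ and $|v|>1$. The characteristic exponent of $Z_1$ is smooth, its derivatives grow at most polynomially, and its real part is at most $C-|\xi|^\alpha/C$. Hence $Z_1$ has a Schwartz density. Since $\E|Z_2|^\theta<\infty$, the density $p_Z$ of $Z$ satisfies
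\begin{equation}\label{dens}
\int(1+|y|)^\theta|\nabla^jp_Z(y)|\,dy<\infty,\qquad j\ge0.
\end{equation}

For $r\le1$, the set $\{\dd\le r\}$ meets any unit cube in a volume at most $Cr$, by the monotonicity of surface area for convex bodies. Summing over cubes proves i) for $Z_1$. Conditioning on $Z_2$ proves it for $Z$.

For Lipschitz $\phi$, part ii) follows by putting one derivative on $\phi$ and one on $p_Z$. For $\phi={\bf 1}_\K$ we have
\[
\nabla^ju(m)=(-\sigma)^{-j}\int\big(\phi(m+\sigma y)-\phi(m)\big)\nabla^jp_Z(y)\,dy .
\]
The integrand vanishes for $|y|<\dd(m)/\sigma$, so \eqref{dens} applies.

Part iii) is the classical smoothing argument of \cite{BR}. Let $Q={\rm Law}(X)-{\rm Law}(Z)$ and consider the convex sets $\K^+=\{{\rm dist}(\cdot,\K)\le a_0\eps\}$ and $\K^-=\{m\in\K:\dd(m)>a_0\eps\}$. If $|y|\le a_0\eps$, then $\K^--y\subset\K\subset\K^+-y$, and these sets differ only inside $\{\dd\le2a_0\eps\}$. By i),
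\[
Q(\K^+-y)\ge Q(\K)-C\eps,\qquad Q(\K^--y)\le Q(\K)+C\eps .
\]
For the other $y$ we use $|Q(\K^\pm-y)|\le d_c(X,Z)$. Averaging over $y=\eps Z'$ gives
\[
d_c(X+\eps Z',Z+\eps Z')\ge q_0(|Q(\K)|-C\eps)-(1-q_0)d_c(X,Z).
\]
We take the supremum over $\K$ and use $2q_0-1\ge1/2$.\qed

\subsection{Interpolation and decoupling}

Let $N$ be the Poisson process on $\X\times[0,1]$ formed by the points and their arrival times. Put $f_t(\omega)=\E f(\omega+\eta_1-\eta_t)$ and $M_t=f_t(\eta_t)=\E[F|\eta_t]$. Then $H_t(x)=D_xf_t(\eta_t)$. We shall use the Mecke formula
\[
\E\sum_{e\in N}\Phi(e,N)=\int\E\,\Phi(e,N+\delta_e)\,(\lambda\otimes dt)(de).
\]

\begin{lemma}\label{ito}
Let $F$ be integrable with $\int m_1(x)\,d\lambda<\infty$. Let $u_t(m)$ be of class $C^{1,2}$, with $\partial_tu$, $\nabla u$ and $\nabla^2u$ bounded. For $\tau\in[0,1]$,
\[
\E u_\tau(M_\tau)-u_0(\E F)=\int_0^\tau\E\Big[\partial_tu_t(M_t)+\int_\X\T u_t(M_t,H_t(x))\,\lambda(dx)\Big]dt .
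\]
\end{lemma}

\noindent{\it Proof}. For almost every finite configuration $\omega$ and $t\in(0,1]$, the series
\[
f_t(\omega)=e^{-(1-t)\lambda(\X)}\sum_{k\ge0}\frac{(1-t)^k}{k!}\int f(\omega+\delta_{x_1}+\dots+\delta_{x_k})\,d\lambda^k
\]
converges absolutely, and for $\omega=0$ it also does so at $t=0$. Differentiating gives $\partial_tf_t=-\int D_xf_t\,\lambda(dx)$. Thus $M$ jumps by $H_{t-}(x)$ at an atom $(x,t)$ of $N$, and has derivative $-\int H_t(x)\lambda(dx)$ between atoms. This is the Clark--Ocone formula of \cite{LP}. We apply the chain rule and compute the expected sum of the jumps by the Mecke formula. All terms are integrable, because $\nabla u$ is bounded and $\E|H_t(x)|\le m_1(x)$.\qed

\medskip
The next lemma replaces $H_t(x)$ by a copy independent of $M_t$.

\begin{lemma}\label{dec}
Let $F$ be admissible, let $t\in[0,1]$, and let $u\in C^2$ have bounded first and second derivatives. Put $\psi(v)=\E\,\T u(M_t,v)$. Then
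\[
\int_\X\E\,\T u(M_t,H_t(x))\,\lambda(dx)=\int\psi\,d\nu_t+R,\qquad R=\int_0^t\!\!\iint\E[J_{r,x,y}]\,d\lambda^2\,dr,
\]
where
\begin{equation}\label{J}
|J_{r,x,y}|\le4|W|\min\Big\{\sup_{|m-M_t|\le\mathcal B}|\nabla u(m)|,\ \ \mathcal A\sup_{|m-M_t|\le\mathcal B}|\nabla^2u(m)|\Big\}.
\end{equation}
The random variables $W$, $\mathcal A$, $\mathcal B$ depend on $(t,r,x,y)$ and satisfy, for all $p\in[1,\infty]$,
\[
\|W\|_p\le m_p(x,y),\qquad\|\mathcal A\|_p\le A_p(x,y),\qquad\|\mathcal B\|_p\le B_p(x,y).
\]
\end{lemma}

\noindent{\it Proof}. Fix $x$. Let $N'$ be an independent copy of $N$, with associated configurations $\eta'_r$. For $r\in[0,t]$ put
\[
\eta^{[r]}=\eta_r+\eta'_t-\eta'_r,\qquad V_r=D_xf_t(\eta^{[r]}).
\]
Each $\eta^{[r]}$ has the law of $\eta_t$. We have $V_t=H_t(x)$, while $V_0$ has the same law and is independent of $M_t$. Hence
\[
R=\int_\X\E[\T u(M_t,V_t)-\T u(M_t,V_0)]\,\lambda(dx).
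\]

The path $r\mapsto\eta^{[r]}$ gains a point at each atom of $N$ and loses one at each atom of $N'$. So the difference in brackets is the sum of $\T u(M_t,V_r)-\T u(M_t,V_{r-})$ over the atoms $(y,r)$ of $N$ and $N'$ with $r\le t$. Write
\[
U=D_yf_t(\eta_t),\qquad V=V_r,\qquad W=D^2_{x,y}f_t(\eta^{[r]}).
\]
If we insert an atom $(y,r)$ into $N$, the triple $(M_t,V_{r-},V_r)$ becomes $(M_t+U,V,V+W)$. If we insert it into $N'$, the triple becomes $(M_t,V+W,V)$. The Mecke formula for $N$ and for $N'$ gives the stated expression for $R$, with
\[
J=\T u(M_t+U,V+W)-\T u(M_t+U,V)-\T u(M_t,V+W)+\T u(M_t,V).
\]
The sums converge absolutely in mean, since $\T u$ is Lipschitz in its second argument and $\E|W|\le m_1(x,y)$.

Let $\Delta_vg(m)=g(m+v)-g(m)$. As $\nabla_v\T u(m,v)=\Delta_v\nabla u(m)$, we have
\[
J=\int_0^1\big\langle W,\ \Delta_U\Delta_{V+sW}\nabla u(M_t)\big\rangle\,ds .
\]
This gives \eqref{J} with $\mathcal A=\min\{|U|,|V|+|W|\}$ and $\mathcal B=|U|+|V|+|W|$. Finally, $U$, $V$ and $W$ are distributed as the conditional expectations of $D_yF$, $D_xF$ and $D^2_{x,y}F$ given $\eta_t$. The moment bounds follow from Jensen's inequality.\qed

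\subsection{Proof of Theorem \ref{thm1}}

Put $s(t)=\int_t^1\kappa$. Since $\kappa$ is nondecreasing, $s(t)\ge1-t$. For $\eps\in(0,1]$ and a test function $\phi$, define
\[
\sigma_t=(s(t)+\eps^\alpha)^{1/\alpha}\in\big[(1-t)^{1/\alpha},2\big],\qquad u_t(m)=\E\phi(m+\sigma_tZ).
\]
Then $\partial_tu_t=-\kappa(t)\int\T u_t(\cdot,v)\nu(dv)$. Let $\psi_t$ and $R_t$ be given by Lemma \ref{dec} with $u=u_t$. Lemmas \ref{ito} and \ref{dec} yield
\begin{equation}\label{main}
\E\phi(M_\tau+\sigma_\tau Z)-\E\phi(\sigma_0Z)=\int_0^\tau\Big(\int\psi_t\,d\big(\nu_t-\kappa(t)\nu\big)+R_t\Big)dt .
\end{equation}
Note that $\psi_t(0)=0$ and
\begin{equation}\label{psi}
\nabla\psi_t(v)=\E[\nabla u_t(M_t+v)-\nabla u_t(M_t)],\qquad\nabla^2\psi_t(v)=\E\nabla^2u_t(M_t+v).
\end{equation}

\medskip
\noindent{\it Proof of} i). Let $\phi$ be $1$-Lipschitz. By Lemma \ref{stable} and \eqref{psi}, $|\nabla\psi_t|\le2$ and $|\nabla^2\psi_t|\le C/\sigma_t$. So the first term in \eqref{main} contributes at most $C\zeta_F$. By \eqref{J} and H\"older's inequality,
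\[
\E|J|\le C\sigma_t^{-1}\E\big[|W|(\mathcal A\wedge1)\big]\le C\sigma_t^{-1}m_q(x,y)(A_p\wedge1).
\]
Thus $|R_t|\le C(1-t)^{-1/\alpha}\gamma_W$, which is integrable in $t$ because $\alpha>1$. We take $\tau=1$ and let $\eps\to0$.

\medskip
\noindent{\it Proof of} ii). Set
\[
\delta=\sup_{\tau\in[0,1]}d_c\big(M_\tau+s(\tau)^{1/\alpha}Z,\ Z\big)\ \ge\ d_c(F,Z).
\]
We may assume that $\delta>0$, and we choose $\eps=\delta/(2C_0)$. By Lemma \ref{stable} iii), $\delta$ is at most $2C_0$ times the supremum of the absolute value of \eqref{main} over $\tau$ and over $\phi={\bf 1}_\K$. It therefore suffices to bound \eqref{main} by $C(\zeta_F+\gamma_c)$.

\smallskip
1. {\it Anti-concentration of $M_t$.} Let $L\ge\sigma_t$, so that $L\ge s(t)^{1/\alpha}$ and $\delta\le2C_0L$. The set $\{\dd\le(1+a_0)L\}$ is the difference of two nested convex sets. By Lemma \ref{stable} i),
\[
q_0\,\Pp(\dd(M_t)\le L)\le\Pp\big(\dd(M_t+s(t)^{1/\alpha}Z)\le(1+a_0)L\big)\le CL+2\delta\le CL .
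\]
Summing over dyadic multiples of $L$, we obtain for every $\beta>1$ and every convex $\K$
\begin{equation}\label{anti}
\E\big[(1+\dd(M_t)/L)^{-\beta}\big]\le C_\beta L,\qquad L\ge\sigma_t .
\end{equation}

\smallskip
2. {\it The first term.} Apply \eqref{anti} to the set $\K-v$, with $\beta=\theta$ and $L=\sigma_t$. Together with Lemma \ref{stable} ii), this gives $\E|\nabla^ju_t(M_t+v)|\le C\sigma_t^{1-j}$ for $j=1,2$ and all $v$. By \eqref{psi}, the first term in \eqref{main} again contributes at most $C\zeta_F$.

\smallskip
3. {\it The remainder.} Write $\sigma=\sigma_t$, $A=A_p(x,y)$ and $B=B_p(x,y)$. If $|m-M_t|\le\mathcal B$, then $\dd(M_t)\le\dd(m)+\mathcal B$, and so
\[
1+\frac{\dd(M_t)}{\mathcal B+\sigma}\le2\Big(1+\frac{\dd(m)}{\sigma}\Big).
\]
Hence \eqref{J} and Lemma \ref{stable} ii) give
\begin{equation}\label{Jc}
|J|\le C|W|\,\frac{\mathcal A\wedge\sigma}{\sigma^2}\Big(1+\frac{\dd(M_t)}{\mathcal B+\sigma}\Big)^{-1}.
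\end{equation}
If $B=0$, then $J=0$. If $B\ge1$, we bound the last factor of \eqref{Jc} by $1$. If $0<B<1$, we use $\mathcal B+\sigma\le(1+\mathcal B/B)(B+\sigma)$ to bound it by
\[
\Big(1+\frac{\mathcal B}{B}\Big)\Big(1+\frac{\dd(M_t)}{B+\sigma}\Big)^{-1}.
\]
Put $\vartheta=1-3/p$, which lies in $(2-\alpha,1)$. We apply H\"older's inequality with exponents $(p,p,p,1/\vartheta)$, and then \eqref{anti} with $\beta=1/\vartheta$ and $L=B+\sigma$. In all cases,
\[
\E|J|\le Cm_p(x,y)\,\frac{A\wedge\sigma}{\sigma^2}\big((B\wedge1)^\vartheta+\sigma^\vartheta\big).
\]
The right-hand side is nonincreasing in $\sigma$, so we may replace $\sigma_t$ by $(1-t)^{1/\alpha}$. Then $|dt|=\alpha\sigma^{\alpha-1}d\sigma$, and
\[
\int_0^1(A\wedge\sigma)\sigma^{\alpha-3}d\sigma\le C(A\wedge1)^{\alpha-1},\qquad
\int_0^1(A\wedge\sigma)\sigma^{\alpha-3+\vartheta}d\sigma\le C(A\wedge1).
\]
The second bound uses $\vartheta>2-\alpha$. Since $A\le B$, both $(A\wedge1)^{\alpha-1}(B\wedge1)^\vartheta$ and $A\wedge1$ are at most $(A\wedge1)^{\alpha-1}(B\wedge1)^{2-\alpha}$. Therefore $\int_0^1|R_t|dt\le C\gamma_c$.\qed

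\subsection{Proof of Corollary \ref{cor}}

Let $\psi$ be as in the definition of $\zeta$, so that $|\T\psi(m,v)|\le2(|v|^2\wedge|v|)$. Lemma \ref{ito}, applied to the functional $D_xF$, gives
\begin{equation}\label{itoH}
\E\psi(H_t(x))-\psi(h(x))=\int_0^t\!\!\int_\X\E\,\T\psi\big(H_r(x),\E[D^2_{x,y}F|\eta_r]\big)\,\lambda(dy)\,dr .
\end{equation}
Integrating in $x$, we obtain
\begin{equation}\label{nuh}
\zeta(\nu_t,\nu_h)\le2\gamma_0 .
\end{equation}
We now use Theorem \ref{thm1} with $\kappa=1$, taking $p=q=2$ in part i). For this choice $\gamma_W\le\gamma_c$.\qed

\medskip
The same argument compares $F$ with an infinitely divisible law. We record the version needed for lower bounds.

\begin{lemma}\label{fourier}
Let $F$ be admissible and define $\gamma_W$ with $p=q=2$. For $|\xi|\le1$,
\[
\big|\E e^{i\langle\xi,F\rangle}-e^{\Lambda_{\nu_h}(\xi)}\big|\le C(\gamma_0+\gamma_W),
\]
where $C$ is an absolute constant.
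\end{lemma}

\noindent{\it Proof}. The function $u_t(m)=\exp(i\langle\xi,m\rangle+(1-t)\Lambda_{\nu_h}(\xi))$ satisfies $|\nabla u_t|\le1$, $|\nabla^2u_t|\le1$ and $\partial_tu_t=-\int\T u_t(\cdot,v)\nu_h(dv)$. We apply Lemmas \ref{ito} and \ref{dec} to its real and imaginary parts, and use \eqref{nuh}.\qed

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

In this section $a=n^{1/\alpha}$, so that $r_n=a^{-(\alpha-1)^2}+a^{\alpha-2}$. We shall use
\begin{equation}\label{cut}
\int_1^\infty w\Big(1\wedge\frac wy\Big)\Pi(dw)\le Cy^{1-\alpha}\quad(y\ge1),\qquad
\frac{n^{2-\alpha}}a=a^{-(\alpha-1)^2},\qquad\frac n{a^2}=a^{\alpha-2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}

By (H1) and (H2), $F_n$ is admissible. We estimate the terms of Corollary \ref{cor}.

\smallskip
1. {\it The L\'evy measure.} By scaling, $\nu$ is also the image of $n\mu\otimes\Pi$ under $(x,w)\mapsto wc(x)/a$. For $\psi$ as in the definition of $\zeta$, we have $|\nabla\psi(v)|\le1\wedge|v|$ and $|\psi(v)|\le|v|\wedge|v|^2$. Moreover,
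\begin{align*}
\int\psi\,d(\nu_h-\nu)={}&n\iint\big[\psi(h(x,w))-\psi(wc(x)/a)\big]\,d\mu\,d\Pi_n\\
&+n\iint_{w\ge1}\psi(wc(x)/a)\,d\mu\,d(\Pi_n-\Pi)-n\iint_{w<1}\psi(wc(x)/a)\,d\mu\,d\Pi .
\end{align*}
By (H1) and (H3), the first term is bounded in absolute value by
\[
\frac{Cn}a\int_1^\infty\Big(1+r_nw+w\big(1\wedge\tfrac wn\big)\Big)\Big(1\wedge\frac wa\Big)\Pi(dw)\le C\Big(\frac n{a^2}+r_n+\frac{n^{2-\alpha}}a\Big).
\]
The second is $O(n^{2-\alpha}/a)$ by \eqref{cut}, and the third is $O(n/a^2)$. Thus $\zeta(\nu_h,\nu)\le Cr_n$.

\smallskip
2. {\it The second-order terms.} For two points with weights $v\le w$, (H1) and (H2) give $A_p\le Cv/a$, $m_p(z,z')\le Cv/a$ and $B_p\le Cw/a$. Integrating over the locations by (H2), we get
\[
\gamma_0+\gamma_c\le\frac{Cn}a\iint_{1\le v\le w}vw\Big(1\wedge\frac va\Big)^{\alpha-1}\Big(1\wedge\frac wa\Big)^{2-\alpha}\Pi(dv)\Pi(dw).
\]
We have $\int_1^wv(1\wedge\frac va)^{\alpha-1}\Pi(dv)\le Ca^{1-\alpha}(1+\log(w\wedge a))$. Since $n=a^\alpha$, it follows that for $n\ge2$
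\begin{equation}\label{gam}
\gamma_0+\gamma_c\le Ca^{\alpha-2}\int_1^aw^{2-2\alpha}(1+\log w)\,dw+Ca^{1-\alpha}\log a\le C\big(a^{\alpha-2}+a^{1-\alpha}\log^2a\big).
\end{equation}
Because $\alpha-1>(\alpha-1)^2$, this is $O(r_n)$, and it is $o(r_n)$ if $\alpha<\alpha_*$. The upper bound follows.

\smallskip
3. {\it The lower bound.} The number $\#\eta$ is Poisson with mean $O(n)$. So there is $K'$ such that $a|F_n|\le K'n+K(\#\eta-\E\#\eta-n)_+$. For $y=K'n/a$ we deduce
\[
\E(|F_n|-y)_+\le\frac{K\,{\rm Var}(\#\eta)}{an}\le\frac Ca .
\]
On the other hand, $\Pp(|Z|>t)\asymp t^{-\alpha}$ as $t\to\infty$, so $\E(|Z|-y)_+\asymp y^{1-\alpha}\asymp a^{-(\alpha-1)^2}$. The function $(|\cdot|-y)_+$ is $1$-Lipschitz, and $1/a=o(a^{-(\alpha-1)^2})$. Hence $d_W(F_n,Z)\ge a^{-(\alpha-1)^2}/C$ for large $n$.\qed

\subsection{Proof of Theorem \ref{thm3}}

We rescale $\mathbb T_n$ to the unit torus $S$, and take for $\mu$ the Lebesgue measure multiplied by $\rho$. Let $Q_z\subset\mathbb T_n$ be the cube attached to $z$. Then $-D_zG_n$ is the uncovered volume in $Q_z$, and $D^2_{z,z'}G_n$ is the uncovered volume in $Q_z\cap Q_{z'}$. Since
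\[
\int_{\mathbb T_n}{\rm Vol}(Q_z\cap Q_{z'})\,dx'=(w\wedge n)(w'\wedge n),
\]
(H1) and (H2) hold for every $p$. Moreover $\E[D_zG_n]=c_n(w\wedge n)$, where
\[
c_n=-\exp\Big(-\rho\int_1^\infty(w\wedge n)\Pi(dw)\Big)=c+O(n^{1-\alpha}).
\]
As $n^{1-\alpha}=o(r_n)$, (H3) holds too. The upper bounds follow from Theorem \ref{thm2}.

For the lower bounds, let $e(y)=e^{iy}-1-iy$ and $|\xi|\le1$. Then
\[
\Lambda_{\nu_h}(\xi)=\rho n\int_1^\infty e\Big(\frac{\xi c_n(w\wedge n)}a\Big)\Pi(dw),\qquad
\rho n\int_0^\infty e\Big(\frac{\xi c_nw}a\Big)\Pi(dw)=\Lambda_\nu(\xi)+O(n^{1-\alpha}).
\]
The two integrals differ only for $w<1$ and for $w>n$. In the first range we use $e(y)=-y^2/2+O(|y|^3)$, and in the second $e(y)=-iy+O(1)$. Uniformly in $|\xi|\le1$, we get
\[
\Lambda_{\nu_h}(\xi)-\Lambda_\nu(\xi)=i\xi b_n+\xi^2v_n+o(r_n),\qquad
b_n=\frac{\rho c}{\alpha-1}\,a^{-(\alpha-1)^2},\quad v_n=\frac{\rho c^2\alpha}{4-2\alpha}\,a^{\alpha-2}.
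\]

Let $\chi$ be a smooth probability density supported in $[1/2,1]$, and put
\[
\phi(x)=\int e^{i\xi x-\Lambda_\nu(\xi)}\chi(\xi)\,d\xi .
\]
This is a Schwartz function, so $|\E\phi(F_n)-\E\phi(Z)|$ is at most a constant times each of $d_W(F_n,Z)$ and $d_{\rm Kol}(F_n,Z)$. By Lemma \ref{fourier},
\begin{align*}
|\E\phi(F_n)-\E\phi(Z)|&\ge\Big|\int(i\xi b_n+\xi^2v_n)\chi(\xi)\,d\xi\Big|-C_1(\gamma_0+\gamma_W)-o(r_n)\\
&\ge\tfrac14\max\{|b_n|,v_n\}-C_1(\gamma_0+\gamma_W)-o(r_n).
\end{align*}
Here $C_1$ is an absolute multiple of $\sup_{|\xi|\le1}|e^{-\Lambda_\nu(\xi)}|$, and so it is bounded uniformly in $\rho\le1$.

If $\alpha<\alpha_*$, then $|b_n|\asymp r_n$, while $\gamma_0+\gamma_W=o(r_n)$ by \eqref{gam}. This proves the lower bounds in that case. If $\alpha\ge\alpha_*$, then $\alpha>3/2$, and the bounds on the difference operators give
\[
\gamma_0+\gamma_W\le C\rho^2\frac n{a^2}\iint_{1\le v\le w}v^2w\,\Pi(dv)\Pi(dw)\le C_2\rho^2a^{\alpha-2},
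\]
with $C_2$ depending only on $\alpha$. For $\rho\le1$ we have $v_n\ge\rho a^{\alpha-2}/C_3$, with $C_3$ depending only on $\alpha$. So $v_n/4$ dominates when $\rho$ is small enough, and $v_n\asymp r_n$.\qed

\subsection{Proof of (\ref{pairs})}

For large $n$, the image of Lebesgue measure under $g$ is, away from $0$, the restriction of $\Pi$ to $[1,\infty)$. For $F=(G_n-\E G_n)/a$ we have $D^2_{x,y}F=g(x-y)/a$, which is deterministic. Also $D_xF\ge0$ and $m_1(x)=h(x)=\alpha/((\alpha-1)a)$. With $p=1$ and $q=\infty$ this gives $\gamma_W\le Cn/a^2$.

Let $\psi$ be as in the definition of $\zeta$. Then
\[
|\T\psi(m,v)-\psi(v)|=\Big|\int_0^v\big(\psi'(m+y)-\psi'(y)-\psi'(m)\big)dy\Big|\le2|m||v| .
\]
We insert this into \eqref{itoH} and use $\E|H_r(x)|=h(x)$, which gives
\[
\int\psi\,d\nu_t=tn\int_1^\infty\psi(w/a)\,\Pi(dw)+O(n/a^2)=t\int\psi\,d\Pi+O(n/a^2).
\]
Thus $\zeta_F\le Cn/a^2$ for $\kappa(t)=2t$ and $\nu=\Pi/2$, and Theorem \ref{thm1} i) applies.\qed

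\section{A more difficult example: proof of (\ref{hyp})}

Put $L=n/\rho$, which we assume to be large. To a point with radius $r$ and angle $\varphi$ we assign the weight $w=e^{(R-r)/2}\in[1,L]$ and the location $x=L\varphi/2$ on a circle of length $\pi L$. We write $|x-x'|$ for the distance on this circle. Similar coordinates are used in \cite{FY}. The intensity becomes $\frac\rho\pi dx\,\Pi_n(dw)$, where
\[
\Pi_n(dw)=\frac{(1-(w/L)^{2\alpha})_+}{(1-L^{-\alpha})^2}\,\Pi(dw),\qquad w\ge1,
\]
is a probability measure. This is the setting of Theorem \ref{thm2}, with $\mu$ the uniform law of the angle and $n\mu=\frac\rho\pi dx$.

By the hyperbolic law of cosines, $z=(x,w)$ and $z'=(x',w')$ are adjacent exactly when $|x-x'|\le\Theta(w,w')$, where $\Theta\in[0,\pi L/2]$ is defined by
\[
\sin^2\frac{\Theta(w,w')}L=1\wedge\Bigg[\Big(\frac{ww'}L\Big)^2\,\frac{\big(1-\frac{w^2}{w'^2L^2}\big)\big(1-\frac{w'^2}{w^2L^2}\big)}{\big(1-\frac{w^4}{L^4}\big)\big(1-\frac{w'^4}{L^4}\big)}\Bigg].
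\]
If $ww'\le L/2$, this gives $\frac34ww'\le\Theta\le2ww'$ and $\Theta=ww'(1+O(ww'/L))$. The function $\Theta$ is nondecreasing in each variable, because a ball of radius $R$ around a vertex is convex and contains the origin. It follows that, for all weights in $[1,L]$,
\begin{equation}\label{Theta}
\frac w3\le\Theta(w,w')\le4ww',\qquad|\Theta(w,w')-ww'|\le Cww'\Big(1\wedge\frac{ww'}L\Big).
\end{equation}
A vertex of weight $w$ is isolated with probability $e^{-k_n(w)}$, where $k_n(w)=\frac{2\rho}\pi\int\Theta(w,v)\Pi_n(dv)$. By \eqref{Theta} and \eqref{cut},
\begin{equation}\label{deg}
k_n(w)\ge\frac{2\rho}{3\pi}\,w,\qquad|k_n(w)-bw|\le Cw^2n^{1-\alpha}.
\end{equation}

We first check (H1) and (H2). Cut the circle into arcs $I_j$ with lengths in $[1/6,1/3)$, and pick $x_j\in I_j$. By \eqref{Theta}, two vertices in the same arc are adjacent, so each arc contains at most one isolated vertex. Let $\chi_j(z)$ be the indicator that $I_j$ contains an isolated vertex of $\eta$ adjacent to $z$, and let $\iota(z)$ be the indicator that $z$ has no neighbour in $\eta$. Then
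\[
D_zG_n=\iota(z)-\sum_j\chi_j(z),\qquad
D^2_{z,z'}G_n=\sum_j\chi_j(z)\chi_j(z')-{\bf 1}\{z\sim z'\}\big(\iota(z)+\iota(z')\big).
\]
If $\chi_j(z)=1$, the isolated vertex of $I_j$ has weight at least $|x-x_j|/(5w)$, by \eqref{Theta}. The Mecke formula and \eqref{deg} show that, for each finite $p$, there is $\beta>0$ with
\[
\|\chi_j(z)\|_{2p}\le Ce^{-\beta|x-x_j|/w}.
\]
Summing over $j$ gives (H1). By the Cauchy--Schwarz inequality,
\[
\|D^2_{z,z'}G_n\|_p\le C\sum_je^{-\beta|x-x_j|/w}e^{-\beta|x'-x_j|/w'}+2\cdot{\bf 1}\{|x-x'|\le4ww'\}.
\]
The right-hand side is at most $C(w\wedge w')$, and its integral with respect to $dx'$ is at most $Cww'$. This is (H2).

For (H3), the Mecke formula gives
\[
\E[D_zG_n]=e^{-k_n(w)}-\frac{2\rho}\pi\int\Theta(w,v)\,e^{-k_n(v)}\,\Pi_n(dv).
\]
In the integral we replace $\Theta(w,v)$ by $wv$, then $k_n(v)$ by $bv$, and then $\Pi_n$ by $\Pi$. By \eqref{Theta} and \eqref{deg}, the errors are $O(w^2/n)$, $O(wn^{1-\alpha})$ and $O(w/n)$. Hence
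\[
\E[D_zG_n]=cw+O\big(1+wn^{1-\alpha}+w^2/n\big),
\]
which is (H3), with $c\neq0$. Since $0\le G_n\le\#\eta$, both assertions of \eqref{hyp} follow from Theorem \ref{thm2}.\qed

\end{document}
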